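# The Algebra of Graphs of Bounded Branch-Width and Rank-Width: Finite Axiomatisation and Optimal Width of Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives finite equational foundations for graphs of bounded width. Such graphs are denoted by terms over a finite signature, and one graph has many terms. Courcelle and Engelfriet asked whether finitely many equations can account for this. Presentations have been published for treewidth two and three.

We obtain presentations at every level of two standard width hierarchies. For each $k$, the graphs of branch-width at most $k$ form a finitely presented algebra, and so do the graphs of rank-width at most $k$. For terms of treewidth $k\ge2$, we determine exactly how much room a finite set of axioms needs: proofs of width $\lfloor 3k/2\rfloor-1$ suffice, and no smaller width does. The completeness results rest on one combinatorial theorem. Any two branch decompositions of width at most $k$ of a connectivity function are joined by changes of bounded size that never exceed width $k$. As a consequence, finitely many equations determine whether a structural recursion on terms defines a function on graphs.

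## 1. Introduction

Algorithms for graphs of bounded width usually start by parsing the input into a term, whose operations glue graphs along small interfaces. They then compute by recursion on that term. The parse is far from unique, so the method is correct only if the answer is the same for all parses. To reason about this, one wants a finite list of equations that relates any two parses of a graph.

Courcelle and Engelfriet (2012) posed the problem of finding such a list, for each bound on treewidth. Cosme-Llópez and Pous (2017) treated treewidth two, and Doumane, Humeau and Pous (2024) treated treewidth three. We give finite axiomatisations for all bounds. They are exact presentations for branch-width and rank-width. For treewidth, they use the least possible amount of extra width.

### 1.1. Why a finite presentation? — terms, graphs and structural recursion

Our approach resembles the study of the graph language UnCAL by Hamana, Matsuda and Asada (2015). They characterise graphs with interfaces as the universal model of an equational theory. Every other model then yields a structural recursion on graphs, and primitive recursion is obtained by pairing the result with the graph itself. They prove completeness by reducing terms to normal forms, whose equality is governed by a theorem of Bloom and Ésik.

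We treat isomorphism under a width bound, in place of bisimilarity. There are three steps:

1. reduce terms to normal forms, which are decompositions of the graph;
2. describe equality of normal forms by finitely many kinds of change;
3. use a primitive recursion to show that the width of the resulting proofs is optimal.

The second step needs a new theorem, which takes the place of that of Bloom and Ésik.

### 1.2. Bridge between equational logic and connectivity

An equation changes a bounded piece of a decomposition tree. Finite presentability is therefore a question about the connectedness of the space of all decompositions of a given width. We study this space using only symmetry and submodularity. For this reason one argument covers both sparse graphs and dense graphs.

### 1.3. Overview

Consider $K_{k,k}$. We can keep its left side as the interface and add the right vertices one at a time, or we can do the opposite. Both terms have width $k$. The usual completeness proof for graph expressions relates them through a term whose interface contains all the vertices. In general this needs unbounded width.

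Even a bound on the width of proofs in terms of $k$ does not give a presentation. The wider terms satisfy new equations, whose proofs may need still wider terms. Our first result is that for branch-width and rank-width no increase is needed.

**Theorem A.** *For every $k\ge2$, the algebra of graphs of branch-width at most $k$ has a finite equational presentation. So does the algebra of graphs of rank-width at most $k$.*

Our second result gives the exact cost for treewidth.

**Theorem B.** *Let $w\ge k\ge2$. Some finite set of valid equations proves every valid equation between closed treewidth terms of width at most $k$, using only terms of width at most $w$, if and only if $w\ge\lfloor 3k/2\rfloor-1$.*

The threshold equals $k$ precisely in the published cases $k=2,3$. The results on branch-width and treewidth cover directed multigraphs and, more generally, labelled hypergraphs with edges of arity at most $k$. The lower bound uses a single binary letter.

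### 1.4. Related work

Bauderon and Courcelle (1987) gave complete axioms for graph expressions with interfaces of unbounded size. The closest work to ours is that of Cosme-Llópez and Pous (2017), Doczkal and Pous (2018), and Doumane et al. (2024). They give explicit lists of axioms, found by analysing small separators. Our axioms are instead specified by a size bound.

Bozga, Iosif and Zuleger (2026) develop algebras for subclasses of treewidth three. Derivations of bounded width between graph expressions are also studied by Kalampakas (2026); our proofs do not depend on that work. Di Lavore and Sobociński (2022) relate branch-width to decompositions in monoidal categories. The operations for rank-width are due to Courcelle and Kanté (2009).

Several of our combinatorial tools are known.

- Branch-width and its factor $3/2$ relative to treewidth are due to Robertson and Seymour (1991).
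- Their "titanic" sets express the idea that a well-connected side of a separation can be cut off without increasing the width. See also Hliněný and Oum (2008) and the safe cuts of Korhonen and Oum (2026).
- Size thresholds that grow exponentially with the order of a separation appear in Geelen, Gerards, Robertson and Whittle (2003).
- Inequality (2) below is the submodularity of partition functions of Amini, Mazoit, Nisse and Thomassé (2009).

These tools are normally used to show that a good decomposition exists. We use them to connect all the decompositions.

### 1.5. Organisation

Section 2 defines terms and axioms. Section 3 discusses models and recursion. Section 4 proves the theorem on local moves, and Section 5 derives completeness from it. Section 6 treats the instances that make up Theorems A and B. Section 7 discusses variations.

## 2. Graph Terms and their Equational Theory

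Fix $k\ge2$ and an alphabet of *letters*, each with an arity at most $k$. We write $[n]=\{1,\dots,n\}$.

### 2.1. Graphs and patterns

A *graph of sort $n$* has a finite set of vertices, a list of $n$ distinct vertices called *sources*, and a finite set of edges. Each edge has a letter and a list of distinct vertices, whose length is the arity of the letter. Vertices other than sources are *inner*. Graphs are taken up to isomorphism.

A *pattern* is a graph without isolated inner vertices whose edges, called *holes*, are labelled by distinct variables $x_1,\dots,x_m$, where $m\ge0$. A pattern $P$ defines an operation. The graph $P(G_1,\dots,G_m)$ is obtained by replacing the $i$-th hole with a copy of $G_i$, whose sources are identified in order with the vertices of that hole.

### 2.2. Typed syntax

**Pattern terms.** Let $b\ge\lfloor 3k/2\rfloor$ and $d\ge2$. The signature $\Sigma(k,b,d)$ has sorts $0,\dots,k$ and the following symbols:

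- each letter, denoting a single edge whose vertices are the sources;
- a constant $\bullet$ of sort $0$, denoting a single vertex;
- each pattern with at most $k$ sources, at most $b$ vertices and at most $d$ holes, each hole having arity at most $k$.

**Treewidth terms.** These have sorts $n\in\mathbb N$ and are built from letters and the following symbols:

- a constant $0_n$, denoting $n$ isolated sources;
- a binary operation $\parallel$ on each sort, which glues two graphs along their sources;
- for each partial injection $\rho:[m]\rightharpoonup[n]$, a unary operation from sort $m$ to sort $n$.

The last operation turns source $i$ into source $\rho(i)$, or into an inner vertex if $\rho(i)$ is undefined. It adds a new isolated source at each position outside the image of $\rho$.

The *width* of a treewidth term is the largest sort of a subterm, minus one. Each $\rho$ is a composite of permuting, forgetting and adding sources that passes through no sort above $\max(m,n)$. So this is a notational variant of the usual syntax.

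We write $[\![t]\!]$ for the graph denoted by $t$. The source sets of the subterms of a treewidth term $t$, arranged along its syntax tree, form a tree decomposition of $[\![t]\!]$. Conversely, take a tree decomposition with all sources in the root bag. It gives a term in which each bag is a source set and each source set lies in a bag: at every node, compose in parallel the edges assigned to it and the terms for its children.

### 2.3. Equational axiomatisation

Terms may contain sorted variables. An equation is *valid* if it holds for all graphs over all alphabets. Equivalently, its sides denote isomorphic graphs when the variables are read as letters.

A *derivation* from a set $\mathcal E$ of equations is a sequence of terms. Each step replaces $C[l\theta]$ by $C[l'\theta]$, where $C$ is a context, $\theta$ is a substitution, and $l=l'$ or $l'=l$ belongs to $\mathcal E$. A set of valid equations is *complete* if it derives every valid equation between closed terms. A finite complete set is a *finite presentation*.

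The *size* of an equation is the larger of the numbers of non-variable symbols on its two sides.

**Definition 2.1.** $\mathsf{Ax}(k,b,d)$ is the set of valid letter-free equations over $\Sigma(k,b,d)$ of size at most $4(d+1)^{k+2}$.

The constant $\bullet$ may occur in these equations. Up to renaming of variables, the set is finite and computable.

## 3. Models and Recursion

### 3.1. Structural recursion on graphs

Every algebra $A$ for a signature determines a unique homomorphism $\mathrm{fold}_A$ from closed terms to $A$. Completeness tells us when this is a recursion on graphs.

**Proposition 3.1 (Universality).** *Let $\mathcal E$ be complete. Then $\mathrm{fold}_A(t)$ depends only on $[\![t]\!]$ if and only if the image of $\mathrm{fold}_A$ satisfies $\mathcal E$.*

*Proof.* If the image satisfies $\mathcal E$, then $\mathrm{fold}_A$ is constant along derivations, and completeness applies. Conversely, the sides of a closed instance of a valid equation denote the same graph, so they have the same value. ∎

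**Corollary 3.2.** *Fix a finite signature with a finite presentation. One can decide in polynomial time whether acceptance by a given deterministic bottom-up tree automaton depends only on the graph denoted.*

*Proof.* Denoting the same graph is a congruence. The condition therefore holds exactly when terms with the same graph reach the same state of the minimal automaton. By Proposition 3.1, it suffices to minimise the automaton and test a fixed finite set of equations. ∎

### 3.2. Primitive recursion: the fill of a term

We also need a recursion that distinguishes terms with the same graph. Consider the algebra of pairs $(G,H)$, where $H$ is a simple graph on the vertices of $G$. Each treewidth operation acts on both components, and then makes the sources a clique of $H$. The fold into this algebra sends $t$ to $([\![t]\!],\mathrm{fill}(t))$.

Thus two vertices are adjacent in $\mathrm{fill}(t)$ exactly when they are sources of a common subterm. The fill contains every adjacency of $[\![t]\!]$, and its treewidth is at most the width of $t$.

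**Lemma 3.3.** *Let $l=l'$ be valid, where $[\![l]\!]$ has at most $h$ vertices. Let $t=C[l\theta]$ and $t'=C[l'\theta]$ be closed. Their graphs can be identified with one graph $G$ that has a set $W$ of at most $h$ vertices such that:*

1. *$\mathrm{fill}(t)$ and $\mathrm{fill}(t')$ agree on every pair of vertices not contained in $W$;*
2. *the neighbourhood in $G$ of each component of $G-W$ is a clique in both fills.*

*Proof.* Identify $[\![l]\!]$ with $[\![l']\!]$, and let $W$ be its vertex set. We obtain $G$ by gluing the context along the sources, and a copy of $[\![\theta(x)]\!]$ along each edge labelled by a variable $x$.

Subterms rooted in $C$ or in one of these copies have the same source sets in $t$ and in $t'$. All other source sets lie in $W$. This proves (1).

A component of $G-W$ lies in the context or in a single copy. Its neighbours are then sources of $l\theta$, or sources of that copy. These source sets occur in both terms, which proves (2). ∎

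## 4. Characterisation of Decompositions by Local Moves

### 4.1. Decompositions and moves

A *connectivity function* on a finite set $E$ is a map $f:2^E\to\mathbb N$ satisfying
$$f(\emptyset)=0,\qquad f(X)=f(E\setminus X),\qquad f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y).$$
Replacing $Y$ by its complement gives
$$f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y).\tag{1}$$
Partitions are unordered, and empty parts are discarded.

**Definition 4.1.** Let $\Delta\ge3$. A family $\mathcal P$ of partitions of $E$ is *$(k,\Delta)$-admissible* if the following hold.

- **(P1)** Each member has at most $\Delta$ parts, and $f(Z)\le k$ for each part $Z$.
- **(P2)** Every partition into at most three parts, each with $f(Z)\le k$, is a member.
- **(P3)** Suppose that $(Z_0,\dots,Z_m)\in\mathcal P$, and that $f(X')\ge f(X)$ whenever $X\cap Z_0\subseteq X'\subseteq X$. Then $(Z_0\cup X,\,Z_1\setminus X,\dots,Z_m\setminus X)\in\mathcal P$.

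Under the hypothesis of (P3), submodularity gives $f(Z_0\cup X)\le f(Z_0)$. Inequality (1) gives $f(Z_i\setminus X)\le f(Z_i)$ for $i\ge1$. So the new partition always satisfies (P1). In particular, the partitions described in (P2) form a $(k,3)$-admissible family, which we call $\mathcal B_k$.

A *$\mathcal P$-decomposition* is a tree with leaf set $E$ and no nodes of degree two, subject to two conditions:

- the branches at each inner node form a partition in $\mathcal P$;
- the set $Y$ of leaves on either side of any edge satisfies $f(Y)\le k$.

We say that such sets $Y$ are *displayed*. The $\mathcal B_k$-decompositions are the usual branch decompositions of width at most $k$.

A *$\mathcal P$-tree on $Y$* is a rooted tree with leaf set $Y$ whose inner nodes have at least two children. We identify each node with the set of leaves below it. We require $f(Z)\le k$ for every node $Z$, and $(E\setminus Z,Z_1,\dots,Z_m)\in\mathcal P$ when $Z$ has children $Z_1,\dots,Z_m$. A decomposition displaying $Y$ is the same thing as a pair of $\mathcal P$-trees on $Y$ and $E\setminus Y$.

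Two decompositions differ by a *$c$-move* if $E$ has a partition into at most $c$ sets, each displayed by both decompositions with the same $\mathcal P$-tree. So a move replaces a subtree with at most $c$ leaves.

**Lemma 4.2 (Pruning).** *Take a $\mathcal P$-tree on $Y$ and a set $X\not\supseteq Y$. Suppose that $f(X')\ge f(X)$ whenever $X\setminus Y\subseteq X'\subseteq X$. Then the nonempty sets $Z\setminus X$, for $Z$ a node, are the nodes of a $\mathcal P$-tree on $Y\setminus X$.*

*Proof.* For each node $Z$ we have $X\setminus Z\supseteq X\setminus Y$. Hence $f(X\setminus Z)\ge f(X)$, and (1) gives $f(Z\setminus X)\le k$. At an inner node, apply (P3) with $Z_0=E\setminus Z$. Finally delete the empty nodes, and suppress those with one child. ∎

**Lemma 4.3 (Balance).** *Let $S\subseteq E$ with $|S|\ge2$. Every $\mathcal P$-decomposition has an edge with at least $|S|/\Delta$ elements of $S$ on each side.*

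*Proof.* Otherwise, direct each edge away from a side that has fewer than $|S|/\Delta$ elements of $S$. Some node has no outgoing edge. It is not a leaf, because $|S|-1\ge|S|/\Delta$. It is not an inner node, because its at most $\Delta$ branches cover $S$. ∎

### 4.2. Connectedness

**Theorem 4.4 (Local moves).** *Let $\mathcal P$ be $(k,\Delta)$-admissible, and let $c=4\Delta^{k+2}$. Any two $\mathcal P$-decompositions are joined by a sequence of $c$-moves through $\mathcal P$-decompositions.*

*Proof.* Write $T\sim T'$ when such a sequence exists. We use induction on $|E|$. If $|E|\le c$, one move suffices, so assume $|E|>c$.

*Step 1: a common displayed set suffices.* Suppose that $T$ and $T'$ both display $Z$, where $|Z|\ge2$ and $|E\setminus Z|\ge2$. Regard $Z$ as a single element. The function $f$ and the members of $\mathcal P$ that do not split $Z$ give a connectivity function and an admissible family on a smaller set.

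By induction, moves transform the tree of $T$ on $E\setminus Z$ into that of $T'$, while the tree on $Z$ stays fixed. Now exchange the roles of $Z$ and $E\setminus Z$. This gives $T\sim T'$.

*Step 2: choosing a separation.* Call $X$ *large* if $f(X)\le k$ and both $X$ and $E\setminus X$ have at least $4\Delta^{f(X)+1}$ elements. Lemma 4.3 with $S=E$ supplies a large set. Fix a large $X$ with $f(X)$ minimum, and call $X$ and $E\setminus X$ the *sides*. Then
$$S\text{ a side},\quad S'\subseteq S,\quad |S'|\ge|S|/\Delta\quad\Longrightarrow\quad f(S')\ge f(S).\tag{$*$}$$
Indeed, suppose $f(S')<f(S)$. Then $|S'|\ge4\Delta^{f(S)}\ge4\Delta^{f(S')+1}$, and the complement of $S'$ contains the other side. So $S'$ is large, contradicting the choice of $X$.

By Step 1, it now suffices to join every $T$ to some decomposition that displays $X$.

*Step 3: displaying a set within one side.* Let $Y$ be an inclusion-minimal set displayed by $T$ with $|Y|\ge3$. It has at most $\Delta-1$ children, each of size at most two, so $|Y|\le2\Delta-2$. If $Y$ lies in one side, put $T_1=T$.

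Otherwise, note that each side $S$ has at least $4\Delta$ elements, so $|S\setminus Y|\ge|S|/2$. By $(*)$, Lemma 4.2 lets us prune either side from the tree on $Y$. We obtain $\mathcal P$-trees on $Y\cap X$ and $Y\setminus X$. By (P2), we may join them under a new root. Let $T_1$ be $T$ with this new tree on $Y$. This change is a $c$-move, since $|Y|+1\le c$.

In both cases $T\sim T_1$, and $T_1$ displays a set $Z$ with $|Z|\ge2$ that lies in one side.

*Step 4: displaying $X$.* For each side $S$ we build a $\mathcal P$-tree on $S$. By Lemma 4.3, some edge of $T_1$ splits $E$ into sets $A$ and $B$, each containing at least a fraction $1/\Delta$ of $E\setminus S$. By $(*)$, we can prune $E\setminus S$ from the trees on $A$ and $B$. Join the resulting trees on $A\cap S$ and $B\cap S$ using (P2). If one of these sets is empty, just take the other tree.

The trees on the two sides form a decomposition $T_2$ that displays $X$.

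Consider this construction for the side $S$ that contains $Z$. Since $Z$ and $A$ are displayed by the same tree $T_1$, one of the inclusions $Z\subseteq A$, $Z\subseteq B$, $A\subseteq Z$, $B\subseteq Z$ holds. The last two are impossible, because $A$ and $B$ both meet $E\setminus S$. So $Z$ is a node of the tree on $A$ or on $B$, and pruning leaves it unchanged. Hence $T_2$ displays $Z$, and $T_1\sim T_2$ by Step 1. ∎

## 5. Completeness for Isomorphism

We now reduce completeness of $\mathsf{Ax}(k,b,d)$ to Theorem 4.4, by relating pattern terms to decompositions.

### 5.1. Decompositions of a graph

Let $G$ be a graph of sort at most $k$. In this section, we count each isolated inner vertex as an edge of arity zero with letter $\bullet$. Let $E$ consist of the edges and one further element $\mathsf r$, regarded as incident with the sources.

For $X\subseteq E$, let $\partial X$ be the set of vertices incident with both $X$ and $E\setminus X$. Put $f(X)=|\partial X|$. For a partition of $E$, let $\beta$ be the number of vertices incident with at least two parts. Let $\mathcal P_G$ consist of the partitions that have at most $d+1$ parts, have $f\le k$ on each part, and have $\beta\le b$.

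**Lemma 5.1.** *The map $f$ is a connectivity function, and $\mathcal P_G$ is $(k,d+1)$-admissible.*

*Proof.* We first show that
$$\beta(Z_0\cup X,Z_1\setminus X,\dots,Z_m\setminus X)+f(X\cap Z_0)\le\beta(Z_0,\dots,Z_m)+f(X).\tag{2}$$
Consider a vertex, and let $I\subseteq E$ be the set of elements incident with it. If the vertex contributes zero on the right, then $I$ lies in one $Z_i$ and on one side of $X$. It then contributes zero on the left. If it contributes two on the left, then $I$ meets both $X\cap Z_0$ and some $Z_i\setminus X$ with $i\ge1$. It then contributes two on the right. This proves (2).

The case $m=1$ is submodularity of $f$. Condition (P1) holds by definition. Condition (P3) follows from (2) and the observation after Definition 4.1. For (P2), every vertex counted by $\beta$ lies in at least two of the at most three boundaries. Hence $2\beta\le3k$, and $\beta\le b$. ∎

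### 5.2. Characterising normal forms

Fix linear orders on the vertices and on the subsets of $E$, and use them to list boundaries and holes.

Let $X_1,\dots,X_m$ be disjoint nonempty sets of edges with union $X$. Define $P[X_1,\dots,X_m]$ to be the pattern with vertices $\bigcup_i\partial X_i$, holes $\partial X_1,\dots,\partial X_m$ and sources $\partial X$. It has $\beta(E\setminus X,X_1,\dots,X_m)$ vertices.

A $\mathcal P_G$-decomposition $T$, rooted at $\mathsf r$, determines a term $\mathrm{nf}(T)$ that denotes $G$.

- A leaf $e$ gives its letter, under the unary pattern that keeps only $\partial\{e\}$ as sources.
- An inner node with children $X_1,\dots,X_m$ gives the operation $P[X_1,\dots,X_m]$.
- The root gives the unary pattern that restores the source list of $G$.

If $G$ has no edges, its normal form is the pattern with no holes.

**Lemma 5.2.** *Every term denoting $G$ can be transformed into a normal form of $G$ by valid letter-free equations of size at most five.*

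*Proof.* Insert an identity pattern above each letter, above each $\bullet$, and at the top. Call these patterns *wrappers*. Then apply the following rules, in which the pattern $Q$ heads an argument of the pattern $P$.

- **(N1)** If a source $v$ of $Q$ lies in no hole of $Q$, delete it from $Q$ and from the corresponding hole of $P$. If $v$ thereby becomes an isolated inner vertex of $P$, delete it from $P$ too. In that case, put the subterm headed by $P$ in disjoint union with a wrapped $\bullet$, using a binary pattern.
- **(N2)** Suppose that an inner vertex $v$ of $P$ lies only in the hole filled by $Q$, and lies in some hole of $Q$. Delete $v$ from $P$, and make it inner in $Q$.

These rules are valid equations of size at most five over $\Sigma(k,b,d)$. They terminate. Each application either creates a $\bullet$ for one of the finitely many isolated vertices of $G$, or decreases the sum of the arities of all holes.

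Suppose that no rule applies. Take a pattern occurrence other than the top wrapper, and let $X$ be the set of edges below it. We claim that its set of sources is $\partial X$.

Every vertex of $\partial X$ must be a source. Conversely, let $v$ be a source. Since (N1) does not apply, we can follow $v$ down through holes to a letter. So $v$ is incident with $X$.

Suppose that $v$ is not incident with $E\setminus X$. Then it is not a source of $G$, so it is inner in some pattern $P$ higher up. It lies in only one hole of $P$, because a second hole would lead down to an edge outside $X$. Then (N2) applies, a contradiction. This proves the claim.

It follows that a proper subterm with no edges consists of patterns with no vertices. Delete these patterns one at a time, from the bottom, together with the holes they fill. Any remaining unary pattern that is not a wrapper merely permutes its sources, so we absorb it into its parent. Finally, reorder the sources and holes. All these steps are equations of size at most two.

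If $G$ has no edges, what remains is the pattern with no holes. Otherwise it is $\mathrm{nf}(T)$, where $T$ is the remaining syntax tree. All its patterns belong to $\Sigma(k,b,d)$, so $T$ is a $\mathcal P_G$-decomposition. ∎

**Lemma 5.3.** *If $T$ and $T'$ differ by a $c$-move, then $\mathrm{nf}(T)=\mathrm{nf}(T')$ follows from one valid letter-free equation of size at most $c$.*

*Proof.* In the partition that witnesses the move, let $X_1,\dots,X_m$ be the sets not containing $\mathsf r$. Then
$$\mathrm{nf}(T)=C[l(u_1,\dots,u_m)],\qquad \mathrm{nf}(T')=C[l'(u_1,\dots,u_m)],$$
with the same context $C$ and the same subterms $u_i$. Each of $l$ and $l'$ has fewer than $c$ pattern symbols.

Let $Y=Y_1\cup\dots\cup Y_j$. The vertex sets of $P[Y_1,\dots,Y_j]$ and $P[Y,Z_1,\dots,Z_p]$ meet exactly in $\partial Y$. So substituting the first pattern into the second gives $P[Y_1,\dots,Y_j,Z_1,\dots,Z_p]$. By induction, both $l$ and $l'$ denote $P[X_1,\dots,X_m]$. Hence $l=l'$ is valid. ∎

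### 5.3. Completeness of the axioms

**Theorem 5.4 (Completeness).** *For $b\ge\lfloor3k/2\rfloor$ and $d\ge2$, the set $\mathsf{Ax}(k,b,d)$ derives every valid equation over $\Sigma(k,b,d)$.*

*Proof.* Read the variables as letters, and identify the graphs of the two sides with one graph $G$. Lemma 5.2 reduces both sides to normal forms. If $G$ has no edges, these coincide. Otherwise, by Lemma 5.1 and Theorem 4.4, their decompositions are joined by $c$-moves with $c=4(d+1)^{k+2}$. Lemma 5.3 turns each move into an application of an axiom. ∎

## 6. Instances of the Axiomatisation

### 6.1. Branch-width

A graph has *branch-width at most $k$* if the function $f$ of Section 5.1 has a $\mathcal B_k$-decomposition, or if $E=\{\mathsf r\}$. For graphs of sort $0$ this is the usual notion.

The natural signature consists of all ways of gluing at most two graphs, with all sorts at most $k$. This is $\Sigma(k,3k,2)$, in which the bound on vertices is no restriction.

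**Theorem 6.1.** *The closed terms over $\Sigma(k,3k,2)$ denote exactly the graphs of sort at most $k$ and branch-width at most $k$. The valid letter-free equations of size at most $36\cdot3^k$ form a finite presentation.*

*Proof.* Here $\mathcal P_G=\mathcal B_k$. The first statement follows from Lemma 5.2 and the construction of $\mathrm{nf}(T)$. The second is Theorem 5.4. ∎

### 6.2. Rank-width

We work over the field $\mathbb F$ with two elements. A *coloured graph of sort $n$* is a nonempty simple graph with a matrix $\Gamma\in\mathbb F^{V\times n}$. The row $\Gamma_v$ is the colour of the vertex $v$. We use the following operations on the sorts $0,\dots,k$.

- The constant $\mathbf 1$ is a single vertex with colour $(1)$.
- The *recolouring* $G\cdot N$ replaces $\Gamma$ by $\Gamma N$.
- The *product* $G\otimes_{M,N,N'}G'$ takes the disjoint union and joins $v\in G$ to $v'\in G'$ when $\Gamma_vM(\Gamma'_{v'})^{\mathsf T}=1$. It then recolours the two parts by $N$ and $N'$.

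This signature is finite. Its closed terms of sort $0$ denote exactly the nonempty graphs of rank-width at most $k$ (Courcelle and Kanté 2009). An equation is *valid* here if it holds for all coloured graphs.

Call a coloured graph of sort $n$ *spanning* if its colours span $\mathbb F^n$.

**Lemma 6.2.** *Let $l$ and $l'$ be constant-free terms in which each of $x_1,\dots,x_m$ occurs exactly once. Suppose that, on some disjoint spanning graphs $G_1,\dots,G_m$, they produce identical edges and colours. Then $l=l'$ is valid.*

*Proof.* Such a term determines the edges between its $i$-th and $j$-th arguments by a bilinear form in their colours. It determines the final colours by one linear map for each argument. These forms and maps are fixed by their values on spanning sets. ∎

**Theorem 6.3.** *The valid equations of size at most $36\cdot3^k$ form a finite presentation of this algebra.*

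*Proof.* Let $G$, with vertex set $V$ and sort $n$, be denoted by a closed term. Form $G^+$ by adding $n$ new vertices, whose neighbourhoods are given by the columns of $\Gamma$. Put $E=V\cup\{\mathsf r\}$, where $\mathsf r$ stands for all the new vertices together.

Let $A_X$ be the adjacency matrix between $X$ and the rest of $G^+$. Put $f(X)=\operatorname{rank}A_X$. This is a connectivity function, since cut-rank is symmetric and submodular (Oum and Seymour 2006).

*Normal forms.* For each nonempty $X\subseteq V$, fix a matrix $B_X$ whose columns are a basis of the column space of $A_X$. Let $G_X$ be the subgraph induced on $X$, coloured by $B_X$. It is spanning and has sort $f(X)$.

Suppose that $X$ is the disjoint union of $X_1$ and $X_2$. The adjacency matrix between $X_1$ and $X_2$ has its columns in the column space of $B_{X_1}$, and its rows in the row space of $B_{X_2}^{\mathsf T}$. So it has the form $B_{X_1}MB_{X_2}^{\mathsf T}$. Likewise, the restriction of $B_X$ to $X_i$ has the form $B_{X_i}N_i$. Thus $G_X$ is a product of $G_{X_1}$ and $G_{X_2}$, with uniquely determined matrices.

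Moreover, $G_{\{v\}}$ is a recolouring of $\mathbf 1$, and $G$ is a recolouring of $G_V$. So each $\mathcal B_k$-decomposition $T$ gives a term $\mathrm{nf}(T)$ for $G$.

*Upward pass.* Every closed term is derivably equal to some $u\cdot N$, where $u$ is built from $\mathbf 1$ by products and all its subterms are spanning. We prove this by induction. The cases of the constant and of a recolouring are immediate.

Consider a product of $u_1\cdot N_1$ and $u_2\cdot N_2$, with colour matrix $\Gamma'$. Choose $J$ so that the columns of $\Gamma'J$ are a basis of the column space of $\Gamma'$. Choose $K$ with $\Gamma'JK=\Gamma'$. The same graph with colours $\Gamma'J$ is a spanning product of $u_1$ and $u_2$. Recolouring it by $K$ restores the original. By Lemma 6.2, this step is a valid equation of size at most three.

*Downward pass.* Let $u\cdot N$ be such a term for $G$. Let $u'$ be a subterm of $u$, with vertex set $X$. All edges leaving $X$, and all final colours on $X$, depend linearly on the colours in $u'$. Hence the columns of $A_X$ lie in the column space of the colour matrix of $u'$. It follows that $f(X)\le k$, and that $G_X=[\![u']\!]\cdot N_X$ for a unique matrix $N_X$.

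So the syntax tree of $u$, with $\mathsf r$ attached at the root, is a $\mathcal B_k$-decomposition $T$. Rewrite $u\cdot N$ as a recolouring of $u\cdot N_V$. Then, from the top down, apply
$$(u_1\otimes u_2)\cdot N_X=(u_1\cdot N_{X_1})\otimes'(u_2\cdot N_{X_2}),$$
where $\otimes'$ is the product that builds $G_X$ from $G_{X_1}$ and $G_{X_2}$. By Lemma 6.2, these steps are valid equations of size at most three. The result is $\mathrm{nf}(T)$.

*Moves.* As in Lemma 5.3, a $c$-move replaces a term $l$ by a term $l'$, each with fewer than $c$ products. Both build the same $G_X$ from the same spanning graphs $G_{X_1},\dots,G_{X_m}$. So $l=l'$ is valid by Lemma 6.2. Theorem 4.4 with $\Delta=3$ finishes the proof. ∎

Theorems 6.1 and 6.3 make up Theorem A. For finite alphabets, Corollary 3.2 now applies to automata on branch decompositions and on rank decompositions.

### 6.3. Treewidth

We transfer the axioms to treewidth terms by a translation.

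**Theorem 6.4.** *Some finite set of valid equations derives every valid equation between closed treewidth terms of width at most $k$, using only terms of width at most $\lfloor3k/2\rfloor-1$.*

*Proof.* Put $b=\lfloor3k/2\rfloor$, so that $b\ge k+1$, and put $d=2^{k+1}$. A pattern with $p\le b$ vertices is expressed by a treewidth term
$$\rho\,(0_p\parallel\rho_1x_1\parallel\dots\parallel\rho_mx_m).$$
The constant $\bullet$ is expressed by forgetting the source of $0_1$. This defines a translation $u\mapsto u^\flat$ from terms over $\Sigma(k,b,d)$ to treewidth terms of width at most $b-1$. It preserves graphs and commutes with substitution. We take the translation of $\mathsf{Ax}(k,b,d)$, and add finitely many equations as follows.

For $n\le k+1$, let $S$ range over the subsets of $[n]$ of size at most $k$. Let $\iota_S:[|S|]\to[n]$ be the increasing map with image $S$. Define the *bundle* $B_n(x_S)_S$ to be the parallel composition of all the terms $\iota_Sx_S$, in a fixed order.

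Each treewidth operation on sorts at most $k+1$, applied to bundles of variables, is equal to a bundle $B_n(p_S^\flat)_S$ of pattern terms in those variables. We list the cases. Any $p_S$ not mentioned is a pattern with no holes; this covers $0_n$.

- For $\parallel$, the term $p_S$ glues the two components with index $S$.
- For $\rho:[m]\rightharpoonup[n]$ with $|\operatorname{dom}\rho|\le k$, the term $p_{\operatorname{im}\rho}$ is the pattern with vertices $[m]$ and holes $x_S$. Its sources are $\operatorname{dom}\rho$, in the order given by $\rho$.
- For a permutation $\rho$ of $[k+1]$, the term $p_{\rho(S)}$ permutes the sources of $x_S$.

Add these equations. For each $n\le k$, add also an equation that writes a variable of sort $n$ as a bundle, and one that writes $B_n(x_S)_S$ as the translation of a single pattern.

By induction, every closed term of width at most $k$ is now derivably equal to a bundle of translated pattern terms. If its sort is at most $k$, it is derivably equal to a single term $u^\flat$. For these sorts, Theorem 5.4 gives the result.

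It remains to compare two bundles $B_{k+1}(u_S^\flat)_S$ and $B_{k+1}(v_{S'}^\flat)_{S'}$, obtained from terms of width $k$ with the same graph $G$. Each bundle distributes the edges and inner vertices of $G$ among its components. Let $G_{S,S'}$ consist of those that belong to both $u_S$ and $v_{S'}$, with sources $S\cap S'$.

As a subgraph of $G$, this graph has a tree decomposition of width at most $k$ with its sources in one bag. It has sort at most $k$, so by the above it is denoted by a pattern term $z_{S,S'}$. By Theorem 5.4, each $u_S$ is derivably equal to the pattern that glues together the terms $z_{S,S'}$ for all $S'$. The same holds for each $v_{S'}$, with $S$ varying. One further valid equation, in variables $x_{S,S'}$, exchanges the two groupings.

All the terms used have width at most $b-1$. ∎

### 6.4. Optimality of the width

**Theorem 6.5.** *Let $k\le w\le\lfloor3k/2\rfloor-2$, and suppose that there is a binary letter. For every finite set $\mathcal E$ of valid equations, there are closed terms of width at most $k$ that denote the same graph but are joined by no derivation from $\mathcal E$ of width at most $w$.*

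*Proof.* Put $a=\lfloor k/2\rfloor$. The hypothesis gives $k\ge4$ and $w+2\le k+a$. Let $h$ bound the number of vertices in the graphs of the equations in $\mathcal E$. Take $n>h+2a$.

Define a graph $G$ of sort $0$ as follows. It has vertices $v_1,\dots,v_n$, with an edge from $v_i$ to $v_j$ whenever $0<j-i\le a$. Put
$$U_0=\{v_1,\dots,v_a\},\qquad U_1=\{v_{n-a+1},\dots,v_n\},\qquad U=U_0\cup U_1.$$
Add a set $R$ of $k-a\ge2$ further vertices, each with an edge to every vertex of $U$. The vertices of $R$ are exactly those without incoming edges, so every automorphism preserves $R$.

The graph has the following two tree decompositions of width at most $k$.

1. The path of bags $R\cup\{v_i,\dots,v_{i+a}\}$, for $1\le i\le n-a$.
2. The path of bags $U_1\cup\{v_i,\dots,v_{i+a}\}$, with a leaf bag $U\cup\{y\}$ attached to the first bag for each $y\in R$.

They give two terms for $G$. The set $R$ is a clique in the fill of the first, and is not a clique in the fill of the second.

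Suppose that a derivation of width at most $w$ joins them. It has a step from $t$ to $t'$ such that $R$ is a clique of $\mathrm{fill}(t)$, while some $y,y'\in R$ are non-adjacent in $\mathrm{fill}(t')$. Take $W$ from Lemma 3.3. By part (1) of that lemma, $y,y'\in W$.

Every vertex of $U$ is adjacent to both $y$ and $y'$. If one of them lay outside $W$, part (2) would make $y$ and $y'$ adjacent in $\mathrm{fill}(t')$. Hence $U\subseteq W$.

Since $n>h$, some component $D$ of $G-W$ lies in $\{v_{a+1},\dots,v_{n-a}\}$. Let $i$ and $j$ be its least and greatest indices. The $2a$ vertices
$$v_{i-a},\dots,v_{i-1},\quad v_{j+1},\dots,v_{j+a}$$
are neighbours of $D$. By part (2), they form a clique of $\mathrm{fill}(t)$.

Split each of $\{v_1,\dots,v_{i-1}\}$ and $\{v_{j+1},\dots,v_n\}$ according to the residue of the index modulo $a$. This gives $2a$ disjoint connected sets. Each contains a vertex of the clique just found and a vertex of $U$. Together with the vertices of $R$, they form a complete minor of $\mathrm{fill}(t)$ of order
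$$2a+(k-a)=k+a\ge w+2.$$
This is impossible, because $\mathrm{fill}(t)$ has treewidth at most $w$. ∎

Theorems 6.4 and 6.5 make up Theorem B.

## 7. Discussion: Variations and Related Width Measures

- *Why three halves?* The completeness proof joins two pruned trees under a new node. That node has three boundaries of size at most $k$, and so needs up to $\lfloor3k/2\rfloor$ vertices. Branch-width allows every such node. Treewidth $k$ allows them all when $\lfloor3k/2\rfloor\le k+1$. Theorem 6.5 shows that no other choice of axioms avoids this cost.

- *How about other connectivity functions?* Theorem 4.4 applies directly to branch decompositions of arbitrary matroids and to carvings of graphs. To turn it into a presentation, one also needs a finite signature for the gluing operations, as in Section 6.2.

- *How about linear layouts?* Steps 3 and 4 of the proof of Theorem 4.4 introduce branching. The argument therefore gives no presentation for pathwidth or linear rank-width.

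- *Can the axioms be made small?* Our presentations consist of all valid equations up to a size exponential in $k$. We have not extracted short lists like those known for treewidth two and three. Nor do we know whether moves of size polynomial in $k$ suffice.
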